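\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{ass}{Assumption}[section]
\newtheorem{theorem}[ass]{Theorem}
\newtheorem{lem}[ass]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[ass]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tO}{\widetilde O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Effective mass of strongly coupled bond Peierls polarons and bipolarons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textsc{Abstract}. We determine how the effective mass $m$ of the polaron and of the bipolaron in the bond Su--Schrieffer--Heeger model on $\Z^d$ grows with the coupling $g$. In every dimension, and for every positive hopping amplitude and non-negative Hubbard repulsion, $\log m$ is of exact order $g$. The only exception is one parameter value in $d=1$, where $\log m=o(g)$. The rate is governed by an Agmon distance on the degenerate set of classical minimizers, for a potential that contains the zero-point energy of the phonons. We identify the limit of $g^{-1}\log m$ whenever the minimizer of this potential is unique up to lattice symmetries.
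\end{abstract}

\section{Introduction and Main Results}

In the bond Peierls model, also called the bond Su--Schrieffer--Heeger model after \cite{BLF,SSH}, every nearest-neighbor bond $b=xy$ of $\Z^d$, $d\ge1$, carries an oscillator that modulates the hopping across it. In units of the phonon frequency, the Hamiltonian of $n$ electrons acts on $\ell^2(\Z^d)^{\otimes n}\otimes\mathcal F$ as
\begin{align}
H:=\cN-\sum_{j=1}^nA_j\big(t+g(a+a^\dagger)\big)+U\,1_{x_1=x_2},\qquad A(\eta):=\sum_{b=xy}\eta_b\big(|x\rangle\langle y|+|y\rangle\langle x|\big).
\end{align}
Here $\mathcal F$ is the Fock space of the modes $a_b$, $\cN:=\sum_ba_b^\dagger a_b$, and $A_j$ acts on the $j$-th electron. The case $n=1$ is the polaron and $n=2$ is the singlet bipolaron. (The ground state is automatically symmetric in $x_1,x_2$.) By translation invariance, $H$ decomposes into fibers $H(P)$ of total momentum $P$. We set $E(P):=\inf\sigma(H(P))$ and $E:=E(0)$, and we ask how the effective mass $m$, defined by
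\[
E(P)=E+\frac{|P|^2}{2m}+o(|P|^2),
\]
grows as $g\to\infty$.

When the phonons couple to the density, as in the Holstein model, the Lang--Firsov theory \cite{LF} gives $\log m\sim g^2$. Bond coupling is believed to produce much lighter quasi-particles, and this belief underlies a proposed mechanism for bipolaronic high-temperature superconductivity \cite{ZS,So}. The actual law of growth has remained unclear. Monte Carlo computations in $d=2$ found a polaron mass that grows far more slowly than exponentially and tends to level off \cite{ZPS}, while the study \cite{CMRS} in $d=1$ found a moderate mass that diverges at infinite coupling. The closest earlier work is that of Kim, Han and Sous \cite{KHS}. They noticed that for $t=0$ the classical bipolaron on $\Z^2$ can slide along a degenerate family of configurations, and an instanton calculation led them to an exponent proportional to $g\sqrt t$. That calculation is formal. It also requires $t\gg1$, since otherwise the fluctuation determinant is as important as the action. The mass of the Fr\"ohlich polaron is by now understood rigorously \cite{BMSV,B}, but we know of no rigorous result on its growth in the present model.

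\begin{ass}
The parameters $d\geq 1$, $n\in\{1,2\}$, $t>0$ and $U\ge0$ are fixed, with $U=0$ if $n=1$. This is assumed throughout.
\end{ass}

Let $\mathcal S$ be the set of functions $w\ge0$ on $\Z^d$ whose restrictions $u$ and $v$ to the even and the odd sublattice are unit vectors in $\ell^2$. We write $|\cdot|$ for $\ell^2$-norms, and define
\[
\xi(w)_{xy}:=w_xw_y\quad(x\sim y),\qquad\Delta(w):=1-|\xi(w)|^2=\sum_{x\not\sim y}u_x^2v_y^2 .
\]
If each electron is in the state $w/\sqrt2$ and the phonons are in the coherent state $a_b=ng\,\xi(w)_b$, the energy is $-n^2g^2(1-\Delta(w))+O(1)$. The best such states are given by $\cM:=\{w\in\mathcal S:\Delta(w)=0\}$, that is, by the $w$ supported on a complete bipartite subgraph, as in the Motzkin--Straus problem \cite{MS}. Thus $\cM$ is a connected union of compact \emph{cells}. A cell consists of all $w\in\mathcal S$ supported on a given \emph{star} (a site with its $2d$ neighbors) or on a given \emph{plaquette}. A point of $\cM$ supported on a single bond is called a \emph{dimer}. At the next order the degeneracy is lifted by the potential
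\begin{align}\label{W}
W(w):=-nt\sum_b\xi(w)_b+\frac U4\sum_xw_x^4+1+\frac12\sum_x\big(\sqrt{1-q_x}-1\big),\qquad q_x:=\sum_{y\sim x}w_y^2 ,
\end{align}
whose last two terms are the shift of the zero-point energy. Let $W_0:=\min_\cM W$, and let $\cZ$ be the set of minimizers.

\begin{theorem}\label{T1}
As $g\to\infty$ we have $E=-n^2g^2+W_0+o(1)$. For large $g$, $E$ is a simple isolated eigenvalue of $H(0)$, so that $E(P)$ is analytic near $P=0$.
\end{theorem}

To describe the mass, we define for $w,w'\in\cM$ and $Z\subset\cM$
\[
\rho(w,w'):=\inf\int\sqrt{W-W_0}\,|\mathrm dw|,\qquad\kappa(Z):=\inf_\Gamma\,\max_{w\in\Gamma}\rho(w,Z).
\]
The first infimum is over Lipschitz curves in $\cM$ from $w$ to $w'$. The second is over Lipschitz curves in $\cM$ that join some point to a different lattice translate of itself. Let $[w]$ be the orbit of $w$ under all automorphisms of the graph $\Z^d$, and set
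\[
\kappa_-:=\kappa(\cZ),\qquad\kappa_+:=\sup_{w\in\cZ}\kappa([w]).
\]

\begin{theorem}\label{T2}
The effective mass satisfies
\begin{align}\label{main}
4n\kappa_-\le\liminf_{g\to\infty}\frac{\log m}{g}\le\limsup_{g\to\infty}\frac{\log m}{g}\le4n\kappa_+ .
\end{align}
We have $0<\kappa_-\le\kappa_+<\infty$, except if $d=1$, $nt=\frac12$ and $U=0$, in which case $\kappa_\pm=0$. If $\cZ$ is a single orbit, then $g^{-1}\log m\to4n\kappa(\cZ)$. Moreover, $0\le E(P)-E\le e^{-4n\kappa_-g+o(g)}|P|^2$ uniformly in $P$.
\end{theorem}

Apart from the exceptional value, the mass therefore does not level off, but its logarithm is only of the order of the square root of the Holstein value. If $W$ has inequivalent minimizers we obtain the order of $\log m$, but not the existence of the limit. The following examples are verified in Appendix \ref{App}.\\

\textbf{Example (I)}. For the polaron on $\Z$ the limit exists for all $t$, and
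\[
\lim_{g\to\infty}\frac{\log m}{g}=\begin{cases}4\sqrt{\tfrac12-t}\,\displaystyle\int_0^{\pi/4}\sqrt{\cos\phi+\sin\phi-1}\,\mathrm d\phi,&t\le\frac12,\\[2mm]2^{15/4}\big(1-\cos\frac\pi8\big)\sqrt{t-\tfrac12},&t\ge\frac12.\end{cases}
\]
The polaron is centered on a bond for $t<\frac12$ and on a site for $t>\frac12$. At $t=\frac12$ the zero-point energy cancels the classical barrier identically.\\

\textbf{Example (II)}. Let $d\ge2$. For small $t$ and $U$ the set $\cZ$ consists of the dimers. For $U=0$ and large $t$ it consists of the symmetric stars, which are the configurations considered in \cite{KHS}. The limit exists in both cases.\\

\textbf{Example (III)}. For the bipolaron in $d\ge2$ with fixed $t$ and large $U$, the set $\cZ$ consists of the symmetric plaquettes, and the limit exists again.\\

\textbf{Proof strategy of Theorem \ref{T1}}. A low-energy state contains of the order of $g^2$ phonons, so a single phonon hardly changes their normalized profile. An IMS localization in this profile therefore fixes the position and the shape of the polaron at vanishing cost. Localization in such a collective variable is used for translation-invariant Bose gases in \cite{BS}, where the variable is a regularized median. Where cells meet, $\cM$ is singular and the rank of the classical Hessian drops. We avoid a normal form by writing the classical energy as the squared distance to the rank-one matrices of a given norm. A commutator inequality then gives the zero-point energy at every point of $\cM$.\\

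\textbf{Proof strategy of Theorem \ref{T2}}. The inverse mass is a diffusion constant, as in \cite{Sp}, and here it is the conductivity of a periodic network weighted by the ground state $\Psi$. We show that $\Psi$ decays along $\cM$ like $e^{-2ng\rho}$. Agmon distances \cite{A} govern semiclassical tunneling \cite{Si}, and the weaker tunneling along a smooth manifold of minima in finite dimensions is treated in \cite{HS}. Those results do not cover a singular set of minima, infinitely many modes or the electronic variables. Our upper bound on $\Psi$ is an Agmon estimate. For the lower bound we first prove a rough Harnack inequality with Moser's logarithmic estimate \cite{M}. We then obtain the sharp rate by differentiating an average of $\log\Psi$ along a family of trial states, in the manner of \cite{OV}.\\

\textbf{Outline}. Section \ref{S2} fixes the formalism and Section \ref{S3} proves Theorem \ref{T1}. Sections \ref{S4} and \ref{S5} bound the ground state from above and from below. Section \ref{S6} deduces the bounds on $m$ and $E(P)$. The claims about $\kappa_\pm$ are proved in Appendix \ref{App}.

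\section{Occupation Number Formalism}\label{S2}

From now on $\gamma:=ng$ is large, and constants $C,c>0$ do not depend on it. We write $\tO(X)$ for $O(X\log^C\gamma)$ and $\langle X\rangle_\Phi$ for $\langle\Phi,X\Phi\rangle$. For a set of sites $\Lambda$, let $\cB_\Lambda$ be the set of bonds with both endpoints in $\Lambda$. Let $e_b$ be the unit vector at the bond $b$, and put $K_b:=\sum_jA_j(e_b)$ and $Y_b:=\frac12(a_b+a_b^\dagger)$.

The Hilbert space is $\ell^2(\Omega)$, where a configuration $z=(\bx,\nu)\in\Omega$ consists of the electron positions and finitely supported occupation numbers $\nu_b$. The non-zero off-diagonal entries $-J(z,z')$ of $H$ make $\Omega$ a connected graph of bounded degree. Along an edge, one electron hops across a bond $b$. Either $\nu$ is unchanged and $J=t$, or the edge joins $(\bx,\nu)$ to $(\bx',\nu+e_b)$ and $J=g\sqrt{\nu_b+1}$. In the second case we speak of a \emph{$b$-edge}. Let $\diam z$ be the graph diameter of the set formed by the electrons and the endpoints of the occupied bonds. It changes by at most $2$ along an edge.

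The fiber $H(P)$ is the same matrix acting on functions with $\Phi(z+y)=e^{iP\cdot y}\Phi(z)$ that are square summable over $\Omega/\Z^d$. The coupling is bounded relative to $\sqrt{\cN+1}$, so the fibers form an analytic family. Translation-invariant form inequalities on $\ell^2(\Omega)$ pass to the fibers. Taking absolute values shows that $E(P)\ge E=\inf\sigma(H)$.

If $\Psi>0$ is a periodic solution of $H\Psi=E\Psi$, then
\begin{align}\label{gsr}
\langle H-E\rangle_{f\Psi}=\sum_{\{z,z'\}}J(z,z')\Psi(z)\Psi(z')|f(z)-f(z')|^2
\end{align}
for finitely supported $f$. The same holds on the form domain of a fiber, with edges counted modulo translations. Since $(r-s)^2\ge rs\log^2(r/s)$, every finitely supported $\chi\ge0$ satisfies
\begin{align}\label{log}
\sum_{\{z,z'\}\subset\operatorname{supp}\chi}J(z,z')\chi(z)\chi(z')\Big(\log\frac\Psi\chi(z')-\log\frac\Psi\chi(z)\Big)^2\le\langle H-E\rangle_\chi .
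\end{align}

Our collective variable is $\zeta:=\sqrt\nu/\gamma$. Along a $b$-edge it moves by at most $\gamma^{-1}(\nu_b+1)^{-1/2}$. Hence, if $\chi_i(\zeta)$ are uniformly Lipschitz functions with bounded overlap and $\sum_i\chi_i^2=1$, then
\begin{align}\label{IMS}
\Big\|H-\sum_i\chi_iH\chi_i\Big\|\le C/\gamma ,
\end{align}
because the entries of this difference have modulus $\frac12J\sum_i(\chi_i(\zeta)-\chi_i(\zeta'))^2$. We apply this to periodic sets of unit vectors that have supports of bounded diameter and are compact modulo translations. Given a ball of radius at most $\frac12$ around each point of such a set, compactness provides a partition of the following kind. One function vanishes in a uniform neighborhood of the set, and we call its support the \emph{outer region}. All the others are supported in translates of finitely many of the balls.

\begin{defi}
We regard a real function $Y$ on the bonds as a matrix with rows indexed by the even sites and columns by the odd sites, and set $\cV(Y):=|Y|^2-2\gamma\|A(Y)\|+\gamma^2$.
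\end{defi}

Since $\|A(Y)\|$ is the largest singular value of $Y$, the number $\sqrt{\cV(Y)}$ is the Hilbert--Schmidt distance from $Y$ to the rank-one matrices of norm $\gamma$. In particular, for finitely supported $Y\ge0$,
\begin{align}\label{V}
\cV(Y)=\min_{w\in\mathcal S}\big(|Y-\gamma\xi(w)|^2+\gamma^2\Delta(w)\big).
\end{align}

\begin{lem}\label{geo}
Let $w\in\mathcal S$ and $\Delta(w)\le\epsilon^2$ with $\epsilon$ small. Deleting the coordinates $w_x\le\sqrt\epsilon$ and normalizing on both sublattices gives a point of $\cM$ at distance $O(\sqrt\epsilon)$ from $w$. Consequently, $\cV(\sqrt\nu)\ge c_\delta(\cN+\gamma^2)$ whenever $\dist(\zeta,\xi(\cM))\ge\delta$.
\end{lem}
\begin{proof}
We have $\frac12\le|\xi(w)|^2\le2d\max u^2$. If the maximum is attained at $x_*$, then $\sum_{y\not\sim x_*}v_y^2\le4d\epsilon^2$. So the deleted part of $v$ has norm $O(\sqrt\epsilon)$, and the same holds for $u$. If $x\not\sim y$, then $u_xv_y\le\epsilon$, so one of the two coordinates is deleted. The last claim follows from Eq.~\eqref{V} for $|\zeta|\le2$, and from $\cV(Y)\ge(|Y|-\gamma)^2$ otherwise.
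\end{proof}

\section{The Ground State Energy}\label{S3}

Both bounds in this section are stated in a local form, because they are needed again in Sections \ref{S4} and \ref{S5}.

\subsection{Lower Bound}

Call a bond \emph{near} $x$ if one of its endpoints is a neighbor of $x$. Let $\cN_j^{\rm near}$ count the phonons on the bonds near $x_j$, and let $\cN_j^{\rm far}:=\cN-\cN_j^{\rm near}$.

\begin{lem}\label{apriori}
There is a constant $C_0$ such that
\[
H+\gamma^2+C_0\ge\frac1n\sum_j\Big[\cN_j^{\rm far}+\frac12\Big(\sqrt{\cN_j^{\rm near}}-\gamma\Big)^2\Big].
\]
\end{lem}
\begin{proof}
Let $k_x:=\sum_{b\ni x}(\nu_b+1)$. The Schur test with the weight $\sqrt{k_{x_j}}$, followed by the Cauchy--Schwarz inequality, gives
\[
A_j(a+a^\dagger)\le\frac2{\sqrt{k_{x_j}}}\sum_{y\sim x_j}\sqrt{\nu_{x_jy}+1}\sqrt{k_y+1}\le2\Big(\sum_{y\sim x_j}(k_y+1)\Big)^{1/2}=2\sqrt{\cN_j^{\rm near}+2d(2d+1)} .
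\]
Insert this in $H=\frac1n\sum_j[\cN-\gamma A_j(a+a^\dagger)]+O(1)$ and complete the square.
\end{proof}

Let $\mathcal K\supset\xi(\cM)$ be the set of unit vectors $\bar\zeta\ge0$ supported on the bonds near some site. Given $\bar\zeta\in\mathcal K$, let $S$ be the set of endpoints of its support and $\Lambda:=\{x:\dist(x,S)\le2\}$. Let $\Pi_j$ be the indicator function of $\dist(x_j,S)\ge2$. Let $\cN_{\rm out}$ count the phonons outside $\cB_\Lambda$, and let $H_\Lambda$ be obtained from $H$ by setting $a_b=0$ for $b\notin\cB_\Lambda$.

\begin{lem}\label{box}
If a unit vector $\Phi$ is supported in $\{|\zeta-\bar\zeta|\le\delta\}$ with $\delta\le\frac12$, then
\[
\gamma^2\langle\Pi_j\rangle_\Phi\le C\langle H+\gamma^2+C_0\rangle_\Phi,\qquad|\langle H-H_\Lambda-\cN_{\rm out}\rangle_\Phi|\le C\delta\langle H+\gamma^2+C_0\rangle_\Phi .
\]
\end{lem}
\begin{proof}
If $\Pi_j=1$, no bond in the support of $\bar\zeta$ is near $x_j$, so $\cN_j^{\rm far}\ge\gamma^2/4$. Lemma \ref{apriori} gives the first bound. Both endpoints of a bond outside $\cB_\Lambda$ have distance at least $2$ from $S$. The omitted coupling therefore has expectation at most $Cg\sum_j\|\Pi_j\Phi\|\,\|\cN_{\rm out}^{1/2}\Pi_j\Phi\|$, and $\cN_{\rm out}\le\delta^2\gamma^2$ on the support of $\Phi$.
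\end{proof}

\begin{lem}\label{coer}
We have $H+\gamma^2\ge c\,\cV(\sqrt\nu)-C$.
\end{lem}
\begin{proof}
We use Eq.~\eqref{IMS} with balls of radius $\frac12$ around $\mathcal K$. Lemma \ref{apriori} gives $H+\gamma^2+C_0\ge\frac12\gamma^2\dist(\zeta,\mathcal K)^2$. In the outer region this is at least $c(\cN+\gamma^2)\ge c\,\cV(\sqrt\nu)$.

In a ball, Lemma \ref{box} reduces the claim to a bound on $H_\Lambda+\cN_{\rm out}$. The upper symbols of $a_b^\dagger a_b$ and $Y_b$ with respect to coherent states $|\alpha\rangle$ are $|\alpha_b|^2-1$ and $\operatorname{Re}\alpha_b$. Hence
\[
H_\Lambda+\gamma^2+C\ge\int\cV\big((|\alpha_b|)_b\big)\,|\alpha\rangle\langle\alpha|\prod_{b\in\cB_\Lambda}\frac{\mathrm d^2\alpha_b}\pi .
\]
The right side is diagonal in $\nu$. Its entry is the expectation of $\cV$ when the $|\alpha_b|^2$ are independent Gamma variables with parameters $\nu_b+1$, and then $\mathbb E(|\alpha_b|-\sqrt{\nu_b})^2\le3$. As $\sqrt\cV$ is $1$-Lipschitz, the entry is at least $\frac12\cV(\sqrt\nu|_{\cB_\Lambda})-C$. Finally, $\cV(\sqrt\nu)\le\cV(\sqrt\nu|_{\cB_\Lambda})+\cN_{\rm out}$.
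\end{proof}

Let $\Theta$ be the indicator function of $\diam z>6$.

\begin{lem}\label{local}
Let $w\in\cM$. Along a sequence $\gamma\to\infty$, let $\Phi$ be unit vectors supported in $\{|\zeta-\xi(w)|\le\delta_\gamma\}$, with $\delta_\gamma\to0$ and $\langle H+\gamma^2\rangle_\Phi\le C$. Then
\[
\liminf\langle H+\gamma^2-\Theta\rangle_\Phi\ge W(w),\qquad\langle1_{x_j=x}\rangle_\Phi\to\tfrac12w_x^2 .
\]
\end{lem}
\begin{proof}
Take $\bar\zeta=\xi:=\xi(w)$. Since $\Theta\le\cN_{\rm out}+\sum_j\Pi_j$, Lemma \ref{box} gives $\langle H-\Theta\rangle_\Phi\ge\langle H_\Lambda\rangle_\Phi-o(1)$. In the Schr\"odinger representation of $Y=(Y_b)_{b\in\cB_\Lambda}$,
\[
H_\Lambda+\gamma^2=\Big[-\frac14\sum_b\partial_b^2+\cV(Y)-\frac{|\cB_\Lambda|}2\Big]+2g\sum_j\big[\|A(Y)\|-A_j(Y)\big]+\Big[U1_{x_1=x_2}-\sum_jA_j(t)\Big].
\]
The second bracket is non-negative and the third is bounded, so $\langle\cV(Y)\rangle_\Phi\le C$. Pass to a subsequence along which the law of $Y/\gamma$ converges. The limit is carried by rank-one unit matrices $\tilde\xi$. The bounds $\|Y_b^k\Phi\|\le(\gamma^2(\xi_b+\delta_\gamma)^2+k)^{k/2}$ for all $k$ imply $|\tilde\xi_b|\le\xi_b$. Equality holds because both matrices have norm one. So the limit is carried by the finitely many matrices $\tilde\xi=\tilde u\otimes\tilde v$, where $\tilde w=(\tilde u,\tilde v)$ differs from $w$ only by signs.

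The top eigenvalue of $A(\tilde\xi)$ is simple and isolated, with eigenvector $\tilde w/\sqrt2$. The second term has bounded expectation, so for $Y/\gamma$ near $\tilde\xi$ each electron is in this state, up to an error that vanishes in norm. This proves the second claim. It also shows that the third bracket contributes, in the limit, at least $-nt\sum_b\xi_b+\frac U4\sum_xw_x^4$.

For $\eta\in\mathbb R^{\cB_\Lambda}$ near $\tilde\xi$, let $R(\eta)$ be $\eta$ minus the nearest rank-one unit matrix. This map is smooth, and $\cV(Y)=\gamma^2|R(Y/\gamma)|^2$. Choose a contraction $O$ with $O\,DR(\tilde\xi)=|DR(\tilde\xi)|$. Define the vector field $V(Y):=\gamma\,OR(Y/\gamma)$ for $Y/\gamma$ near each $\tilde\xi$, and cut it off smoothly in the variable $Y/\gamma$. Then $|V|^2\le\cV$, and expanding $\sum_b\|(\frac12\partial_b+V_b)\Phi\|^2\ge0$ gives
\[
-\frac14\sum_b\partial_b^2+\cV(Y)\ge\frac12\operatorname{div}V .
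\]
The right side is a fixed bounded continuous function of $Y/\gamma$, equal to $\frac12\operatorname{Tr}|DR(\tilde\xi)|$ at $\tilde\xi$.

Now $|DR(\tilde\xi)|^2=1-Q$, where $Q$ is the compression to $\mathbb R^{\cB_\Lambda}$ of the projection onto the tangent space $\{\dot u\otimes\tilde v+\tilde u\otimes\dot v:\dot u\perp\tilde u,\ \dot v\perp\tilde v\}$. The non-zero eigenvalues of $Q$ are those of the quadratic form
\[
\sum_{x\sim y}(\dot u_x\tilde v_y+\tilde u_x\dot v_y)^2=\sum_xq_x\dot u_x^2+\sum_yq_y\dot v_y^2
\]
on that space. The cross term is $2\langle\dot u,\tilde u\rangle\langle\dot v,\tilde v\rangle=0$, because the support of $w$ is complete bipartite. Since $q_x=1$ on this support, the eigenvalues are the numbers $q_x$ with two copies of $1$ removed. The first bracket thus contributes at least $1+\frac12\sum_x(\sqrt{1-q_x}-1)$.
\end{proof}

Arguing by contradiction, Lemma \ref{local} gives, for every $w\in\cM$ and $\epsilon>0$, a ball around $\xi(w)$ in which $H+\gamma^2\ge W(w)+\Theta-\epsilon$ for large $\gamma$. In the outer region of the resulting partition we use Lemmata \ref{geo} and \ref{coer}. Eq.~\eqref{IMS} then yields
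\begin{align}\label{lower}
H+\gamma^2\ge W_0+\Theta-o(1).
\end{align}

\subsection{Upper Bound}

Fix a cell with site set $S$, a point $\bar w$ of this cell and $\epsilon>0$. We call a point $w$ of the cell \emph{interior} if $w_x\ge(\log\gamma)^{-3}$ for all $x\in S$. The space $\mathbb R^{\cB_S}$ is a full matrix space, in which the rank-one unit matrices form a compact manifold of dimension $|S|-2$. Let $N_w$ be the projection onto its normal space at $\xi(w)$. We choose $0\le G\in C_c^\infty(\mathbb R^{\cB_S})$ with $\int G^2=1$ and
\begin{align}\label{G}
\int\Big(\frac14|\nabla G|^2+|N_{\bar w}\eta|^2G^2\Big)\mathrm d\eta-\frac{|\cB_S|}2\le1-\frac{|S|}2+\epsilon .
\end{align}
For $x\notin S$ let $\mathsf Y_x(w):=\sum_{y\in S,\,y\sim x}w_yY_{xy}$. These operators are $\sqrt{q_x}$ times the coordinates of orthonormal modes. So there is a finitely supported unit vector $\theta(\nu')$, in the Fock space of the bonds with exactly one endpoint in $S$, such that
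\begin{align}\label{theta}
\Big\langle\cN-\sum_{x\notin S}\mathsf Y_x(\bar w)^2\Big\rangle_\theta\le\frac12\sum_{x\notin S}\big(\sqrt{1-q_x(\bar w)}-1\big)+\epsilon .
\end{align}
Passing to absolute values, we may take $\theta\ge0$.

\begin{defi}\label{trial}
For interior $w$ put $\alpha:=\gamma\xi(w)$. For $\nu\in\mathbb N_0^{\cB_S}$ let $G_w(\nu)$ be $G(\eta)$ with $\eta_b=(\nu_b-\alpha_b^2)/(2\alpha_b)$, normalized in $\ell^2$. Let $\psi_\nu$ be the positive normalized top eigenvector of $A\big(\sqrt{\nu+1/2}\big)$ on $\ell^2(S)$. The trial state is $\chi_w:=\chi^0+\chi^1\ge0$, where
\[
\chi^0:=G_w(\nu)\,\psi_\nu^{\otimes n}\otimes\theta,\qquad\chi^1:=\frac{G_w(\nu)}{\sqrt2\,\gamma}\sum_j\sum_{x\notin S}\delta_x^{(j)}\otimes\psi_\nu^{\otimes(n-1)}\otimes\mathsf Y_x(w)\theta ,
\]
and $\delta^{(j)}_x$ places the $j$-th electron at $x$.
\end{defi}

\begin{lem}\label{upper}
For interior $w$ in a fixed small neighborhood of $\bar w$ and for large $\gamma$, we have $\|\chi_w\|^2=1+O(\gamma^{-2})$ and $\langle H+\gamma^2\rangle_{\chi_w}\le W(\bar w)+3\epsilon$.
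\end{lem}
\begin{proof}
Near the support of $G_w$ we have $Y:=\sqrt{\nu+1/2}=\alpha+\eta+\tO(\gamma^{-1})$ and $\psi_\nu=w/\sqrt2+\tO(\gamma^{-1})$. Derivatives of $\psi_\nu$ of order $k$ in $\nu$ are $\tO(\gamma^{-2k})$. Put $f_b(\nu):=Y_b\langle K_b\rangle_{\psi_\nu^{\otimes n}}$, so that $g\sum_bf_b=\gamma\|A(Y)\|$ and $gf_b=(1+o(1))\alpha_b^2$. Expansion around the midpoint gives
\[
\sqrt{\nu_b+1}\,\langle\psi_\nu^{\otimes n},K_b\psi_{\nu+e_b}^{\otimes n}\rangle=f_b(\nu+\tfrac12e_b)+\tO(\gamma^{-3}),\qquad f_b(\nu+\tfrac12e_b)+f_b(\nu-\tfrac12e_b)=2f_b(\nu)+\tO(\gamma^{-3}).
\]
Write $G_w':=G_w(\cdot+e_b)$ and $2G_wG_w'=G_w^2+G_w'^2-(G_w'-G_w)^2$. Then
\[
\Big\langle\gamma^2+\sum_{b\in\cB_S}\big(\nu_b-gK_b(a_b+a_b^\dagger)\big)\Big\rangle_{\chi^0}=\sum_\nu\cV(Y)G_w^2-\frac{|\cB_S|}2+\sum_b\alpha_b^2\sum_\nu(G_w'-G_w)^2+o(1).
\]
Since $\cV(Y)=|N_w\eta|^2+o(1)$, this equals the left side of Eq.~\eqref{G} with $w$ in place of $\bar w$, up to $o(1)$. The remaining part of $\langle H\rangle_{\chi^0}$ is $\langle\cN\rangle_\theta-nt\sum_b\xi(w)_b+\frac U4\sum_xw_x^4+o(1)$.

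With $\Sigma:=\sum_{x\notin S}\|\mathsf Y_x(w)\theta\|^2$, we have $\langle\chi^1,\chi^0\rangle=0$, $\|\chi^1\|^2=n\Sigma/(2\gamma^2)$ and $2\langle\chi^1,H\chi^0\rangle=-2\Sigma+o(1)$. In $\chi^1$ only $n-1$ electrons are in $S$, so
\[
\langle H+\gamma^2\rangle_{\chi^1}=\big(2\gamma^2-2(n-1)g\gamma+o(\gamma^2)\big)\|\chi^1\|^2=\Sigma+o(1).
\]
Add these terms, and use Eqs.~\eqref{G} and \eqref{theta}, continuity in $w$, and $q_x=1$ on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The asymptotics follows from Eq.~\eqref{lower} and Lemma \ref{upper}. A Weyl sequence of $H(0)$ tends weakly to zero and has bounded $\langle\cN\rangle$. Modulo translations, only finitely many configurations have $\Theta=0$ and bounded $\cN$, so $\langle\Theta\rangle\to1$ along the sequence. By Eq.~\eqref{lower}, the essential spectrum therefore lies above $E+\frac12$. Simplicity follows from the Perron--Frobenius theorem.
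\end{proof}

From now on $\Psi>0$ is the ground state of $H(0)$, normalized on $\Omega/\Z^d$. It is invariant under all automorphisms of $\Z^d$. Eq.~\eqref{lower} and Lemma \ref{coer} show that
\begin{align}\label{conc}
\langle\Theta\rangle_\Psi=o(1),\qquad\langle\cV(\sqrt\nu)\rangle_\Psi\le C .
\end{align}

\section{Decay of the Ground State}\label{S4}

The Agmon weight has to be smooth in the occupation numbers even where cells meet. We achieve this by making it independent of the small coordinates of $w$. Let $\rho_*:=\max_\cM\rho(\cdot,\cZ)$ and $C_1:=2+\rho_*$.

\begin{theorem}\label{agmon}
For every small $\epsilon>0$ and all sufficiently small $\delta>0$ there is a translation-invariant function $f(\zeta)\ge0$ such that
\begin{align}\label{fprop}
f\ge\rho(w,\cZ)-C_1\epsilon\ \text{ if }w\in\cM,\ |\zeta-\xi(w)|\le\delta,\qquad f=\rho_*\ \text{ if }\dist(\zeta,\xi(\cM))\ge\delta,
\end{align}
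and such that $F:=2\gamma f+\gamma^{-2}\diam z$ satisfies $\sum_{z\in\Omega/\Z^d}(1+\gamma^{-2}\cN)e^{2F}\Psi^2\le C$.
\end{theorem}
\begin{proof}
\emph{Construction of $f$.} Let $f_0:=(1-\epsilon)(\rho(\cdot,\cZ)-\epsilon)_+$ on $\cM$. For small $r>0$, let $\pi(w)$ be $((w_x-2r)_+)_x$, normalized on both sublattices. If $\|w-\bar w\|_\infty\le2r$ with $\bar w\in\cM$, then $\pi(w)$ is supported in the support of $\bar w$. So $\pi(w)$ lies in $\cM$, at distance $O(r)$ from $\bar w$, and $\pi$ has local Lipschitz constant $1+O(r)$. Within distance $r$ of $\cM$ define
\[
\tilde f(w):=\mathbb E\,f_0\big(\pi(w+r\omega)\big),
\]
where the $\omega_x$ are independent and have a common smooth density supported in $[-1,1]$. The function $\tilde f$ is smooth and does not depend on coordinates below $r$. Moreover, $W-W_0$ is bounded below by a positive constant where $\rho(\cdot,\cZ)\ge\epsilon/2$. Hence, for small $r$, there is $c_\epsilon\in(0,1)$ such that every $w\in\cM$ satisfies
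\begin{align}\label{alt}
\tilde f=0\text{ near }w\qquad\text{or}\qquad|\nabla\tilde f(w)|^2\le W(w)-W_0-c_\epsilon .
\end{align}

Put $\mathsf w(\zeta)_x:=|\zeta|^{-1}(\sum_{b\ni x}\zeta_b^2)^{1/2}$, so that $\mathsf w(\xi(w))=w$ on $\cM$. Define $f:=\vartheta\,\tilde f(\mathsf w(\zeta))+(1-\vartheta)\rho_*$. Here $\vartheta\in[0,1]$ is a Lipschitz function of $\dist(\zeta,\xi(\cM))$, equal to $1$ below $\delta/2$ and to $0$ above $\delta$. Then $f$ is Lipschitz in $\zeta$, and Eq.~\eqref{fprop} holds for small $r$ and $\delta$.

Where $\vartheta=1$, the function $f$ is smooth in the variables $\zeta_b^2=\nu_b/\gamma^2$, with bounded first and second derivatives. Let $f_b$ be its derivative in $\zeta_b^2$ at the point $\xi=\xi(w)$. The chain rule gives $2\xi_{xy}f_{xy}=\dot u_xv_y+u_x\dot v_y$, where $(\dot u,\dot v)$ is the projection of $\nabla\tilde f(w)$ onto $u^\perp\times v^\perp$. Therefore
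\begin{align}\label{grad}
4\sum_b\xi_b^2f_b^2\le|\nabla\tilde f(w)|^2 .
\end{align}

\emph{The weighted estimate.} Replace $\diam z$ in $F$ by $\min(\diam z,L)$. All bounds below are uniform in $L$, and we let $L\to\infty$ at the end. The operator $H_F:=\operatorname{Re}(e^FHe^{-F})$ arises from $H$ by multiplying $J(z,z')$ by $\cosh(F(z)-F(z'))$. Along a $b$-edge, $F$ changes by at most $C(\nu_b+1)^{-1/2}+2\gamma^{-2}$, and along the other edges by at most $2\gamma^{-2}$. Hence $H-H_F\le C(\gamma+\sqrt\cN)$, and Eq.~\eqref{IMS} also holds for $H_F$. In any outer region for $\xi(\cM)$, Lemmata \ref{geo} and \ref{coer} give $H_F-E\ge c(\cN+\gamma^2)$.

Next, let $\Phi$ be unit vectors supported in balls shrinking to $\xi=\xi(w)$, with $\langle H_F+\gamma^2\rangle_\Phi\le C$. There $F$ changes by $2\gamma^{-1}(f_b+o(1))$ along a $b$-edge. So $\langle H-H_F\rangle_\Phi$ is bounded, and Lemma \ref{local} applies. By its second claim, for $b=xy$,
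\[
\sum_{b\text{-edges}}J(z,z')|\Phi(z)\Phi(z')|\le g\gamma(\xi_b+o(1))\sum_j2\|1_{x_j=x}\Phi\|\,\|1_{x_j=y}\Phi\|=\gamma^2(\xi_b^2+o(1)).
\]
The middle expression also shows that all bonds with $\xi_b=0$ together contribute $o(\gamma^2)$. With Eq.~\eqref{grad} we obtain $\langle H-H_F\rangle_\Phi\le|\nabla\tilde f(w)|^2+o(1)$. Thus every $\xi(w)$ is the center of a ball in which, for large $\gamma$,
\[
H_F-E\ge W(w)-W_0-|\nabla\tilde f(w)|^2+\Theta-c_\epsilon/2 .
\]
In the first case of Eq.~\eqref{alt} we take the ball so small that $f=0$ in it, and then $F\le1$ unless $\Theta=1$. In the second case the right side is at least $c_\epsilon/2$. Eq.~\eqref{IMS} now gives
\[
H_F-E\ge c(1+\gamma^{-2}\cN)-2\cdot1_{F\le1}.
\]
Since $\langle H_F-E\rangle_{e^F\Psi}=0$, the claim follows.
\end{proof}

\section{Harnack Inequalities for the Ground State}\label{S5}

In this section we bound $h:=\log\Psi$ from below. The eigenvalue equation gives $J(z,z')\Psi(z')\le(\cN+U-E)\Psi(z)$, and hence
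\begin{align}\label{crude}
|h(z)-h(z')|\le C\log\gamma\qquad\text{along edges with }\cN\le C\gamma^2 .
\end{align}
Moving the polaron takes of the order of $\gamma^2$ steps, so this must be improved by a full power of $\gamma$.

\subsection{A Rough Inequality}

\begin{defi}
Fix a box $\Lambda$ and $K\ge2$. We call $w\in\mathcal S$ \emph{admissible} if it is supported in $\Lambda$ and $\gamma^2\Delta(w)\le K$. Put $\alpha:=\gamma\xi(w)$ and $\psi(\bx):=\prod_j(w_{x_j}/\sqrt2)$. The \emph{window} of $w$ consists of all $(\bx,\nu)$ with $\bx\in\Lambda^n$, $\nu$ supported in $\cB_\Lambda$ and $|\sqrt{\nu_b}-\alpha_b|\le K$ for all $b$.
\end{defi}

\begin{lem}\label{rough}
The following bounds hold with constants depending on $\Lambda$ and $K$.
\begin{itemize}
\item[(a)] The oscillation of $h$ on the window of an admissible $w$ is at most $C\log^2\gamma$.
\item[(b)] Let $w$ be an interior point of a cell with site set $S\subset\Lambda$, and let $\bx,\bx'\in S^n$ differ by a hop across $b$. Then the average over all $\nu$ in the window of
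\begin{align}\label{edge}
\Big|h(\bx',\nu+e_b)-h(\bx,\nu)-\log\frac{\psi(\bx')}{\psi(\bx)}\Big|
\end{align}
is $\tO(\gamma^{-1})$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\bar\nu$ belong to the window and $0<\tau\le1$. Put $r_b:=M(1+\tau\alpha_b)$ and $Q_\tau:=\{\nu\in\mathbb N_0^{\cB_\Lambda}:|\nu_b-\bar\nu_b|\le r_b\text{ for all }b\}$. We fix $M\ge4$ so large that $Q_1$ contains all $\nu$ in the window. The two sets then have comparable cardinality. Let $\chi$ be the normalization of $\psi(\bx)\prod_{b\in\cB_\Lambda}(3-|\nu_b-\bar\nu_b|/r_b)_+$. On its support $|\sqrt{\nu_b+1}-\alpha_b|\le C$, and $\alpha_b/r_b\le1/\tau$. Hence
\[
\langle H-E\rangle_\chi=\sum_b\|(a_b-\alpha_b)\chi\|^2+\gamma^2\Delta(w)+O(1)\le C\tau^{-2}.
\]
Consider the $b$-edges from $(\bx,\nu)$ to $(\bx',\nu+e_b)$ with $\nu$ at $\ell^\infty$-distance at most $3$ from $Q_\tau$. Let $\lambda$ be the value of $w$ at the electron that does not hop, with $\lambda:=1$ if $n=1$. The weight of such an edge in Eq.~\eqref{log} is at least $c\lambda^2\alpha_b^2/|Q_\tau|$. Along it, $\log\chi$ changes by $\log(\psi(\bx')/\psi(\bx))+O(1/r_b)$. So the average of \eqref{edge} over these $\nu$ is at most
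\begin{align}\label{scale}
C(\lambda\tau\alpha_b)^{-1}.
\end{align}
For $\tau=1$ this is (b).

For (a), let $x_*$ maximize $u$, and let $\bar h(\nu)$ be the value of $h$ with all electrons at $x_*$. We claim that, for every $b\in\cB_\Lambda$,
\begin{align}\label{two}
\frac1{|Q_\tau|}\sum_{\nu\in Q_\tau}|\bar h(\nu+2e_b)-\bar h(\nu)|\le\frac{C\log\gamma}{r_b}.
\end{align}
If $\tau\alpha_b\le K$, then $r_b\le C$ and Eq.~\eqref{crude} suffices. Otherwise write $b=xy$ with $y$ odd. Then $\gamma u_{x_*}v_y\ge\alpha_b>K$, so admissibility forces $y\sim x_*$, and $\alpha_{x_*y}\ge\alpha_b$. Move one electron along $x_*\to y\to x\to y\to x_*$, emitting a phonon in each of the first three hops and absorbing one in the last. This changes $\nu$ by $2e_b$. The four logarithms of ratios of $\psi$ cancel, and $\lambda\ge c$, so Eq.~\eqref{scale} gives Eq.~\eqref{two}.

Let $Q_\tau'$ be the set of points of $Q_\tau$ congruent to $\bar\nu$ modulo $2$. By Eq.~\eqref{two} and the $L^1$ Poincar\'e inequality for boxes, the mean oscillation of $\bar h$ on $Q_\tau'$ is $O(\log\gamma)$. Its averages over $Q_\tau'$ and $Q'_{\tau/2}$ therefore differ by $O(\log\gamma)$. For $\tau\le1/\gamma$ the box has bounded size, so $\bar h(\bar\nu)$ differs from the average over $Q_1'$ by $O(\log^2\gamma)$. For two points $\bar\nu$ of equal parity, the sets $Q_1'$ share a fixed fraction of their points, so their averages differ by $O(\log\gamma)$. Finally, the parities and the electron positions can be adjusted in a bounded number of steps, within the window with $K+1$ in place of $K$. Eq.~\eqref{crude} covers these steps.
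\end{proof}

Let $z(w)$ be a configuration with $\nu_b=\lfloor\alpha_b^2\rfloor$ and with all electrons at a maximum of $w$, and write $h(w):=h(z(w))$. If $|w-w'|\le c/\gamma$, then $z(w')$ lies in the window of $w$. So if $w$ and $w'$ are joined by an admissible curve of length $\ell$, then
\begin{align}\label{chain}
|h(w)-h(w')|\le C(1+\gamma\ell)\log^2\gamma .
\end{align}

\subsection{The Sharp Inequality}

\begin{lem}\label{sharp}
Let $\bar w$ be a point of a cell and $\epsilon>0$. Uniformly for $w,w'$ in a neighborhood of $\bar w$ in this cell,
\[
|h(w)-h(w')|\le2\gamma(1+\epsilon)\sqrt{W(\bar w)-W_0+5\epsilon}\;|w-w'|+o(\gamma).
\]
\end{lem}
\begin{proof}
By Eq.~\eqref{chain}, we may replace $w,w'$ by interior points at distance $O(\log^{-3}\gamma)$, at a cost $o(\gamma)$. The geodesic between them in the product of two spheres consists of interior points and has length at most $(1+\epsilon)|w-w'|$. We let $w$ run along it with unit speed and use the objects of Definition \ref{trial}. Choose $\Lambda$ and $K$ so that all configurations below lie in the window of $w$.

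Put $p:=G_w^2$ and $\hat h(\bx,\nu):=\sum_{\nu'}\theta(\nu')^2h(\bx,\nu,\nu')$. Differences of $p$ of order $k$ have $\ell^1$-norm $\tO(\gamma^{-k})$. By Lemma \ref{rough}(a),
\begin{align}\label{star}
\sum_\nu\varpi(\nu)\hat h(\bx,\nu)=\tO(\|\varpi\|_1)
\end{align}
for every $\varpi$ with sum zero that is supported within bounded distance of the support of $p$. For $b\in\cB_S$ and $\bx\in S^n$, let
\[
\varpi_b:=p(\cdot-e_b)-p,\qquad D_b(\bx):=\sum_\nu\varpi_b(\nu)\hat h(\bx,\nu)=\sum_\nu p(\nu)\big[\hat h(\bx,\nu+e_b)-\hat h(\bx,\nu)\big].
\]

\emph{Step 1: $D_b(\bx)$ is independent of $\bx$ up to $\tO(\gamma^{-2})$.} Let $\bx'$ differ from $\bx$ by a hop across $b'$. By Eq.~\eqref{star}, applied to a difference of $\varpi_b$,
\[
D_b(\bx')-D_b(\bx)=\sum_\nu\varpi_b(\nu)\Big[\hat h(\bx',\nu+e_{b'})-\hat h(\bx,\nu)-\log\frac{\psi(\bx')}{\psi(\bx)}\Big]+\tO(\gamma^{-2}).
\]
The constant could be inserted because $\sum\varpi_b=0$. Now $|\varpi_b|$ is at most $\tO(\gamma^{-1})$ divided by the cardinality of the window, so Lemma \ref{rough}(b) bounds the sum by $\tO(\gamma^{-2})$. We fix $\bx_0\in S^n$ and write $D_b:=D_b(\bx_0)$.

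\emph{Step 2: we have}
\begin{align}\label{slope}
\sum_b\alpha_b^2D_b^2\le W(\bar w)-W_0+5\epsilon .
\end{align}
Apply Eq.~\eqref{log} to $\chi_w$. By Lemma \ref{upper} and Theorem \ref{T1}, its right side is at most $W(\bar w)-W_0+4\epsilon$. On the left side we keep the $b$-edges with $b\in\cB_S$ and $\bx,\bx'\in S^n$. With $G_w'=G_w(\cdot+e_b)$, their weights are
\[
(1+o(1))\,\alpha_b^2\,\mu_b(\bx,\bx')\,G_w(\nu)G_w'(\nu)\,\theta(\nu')^2,\qquad\mu_b(\bx,\bx'):=\frac{\psi(\bx)K_b(\bx,\bx')\psi(\bx')}{n\,\xi(w)_b}.
\]
Here $\mu_b$ is a symmetric probability distribution and $\sum G_wG_w'\le1$. By the Cauchy--Schwarz inequality, the left side of Eq.~\eqref{log} is at least $(1+o(1))\sum_b\alpha_b^2\tilde D_b^2$, where
\[
\tilde D_b:=\sum\mu_b(\bx,\bx')\,G_wG_w'\,\theta^2\Big[\log\frac\Psi{\chi_w}(\bx',\nu+e_b,\nu')-\log\frac\Psi{\chi_w}(\bx,\nu,\nu')\Big].
\]
The two marginals of $\mu_b$ agree, so we may replace $\bx'$ by $\bx$ in the bracket. The factor $\psi_\nu^{\otimes n}$ of $\chi_w$ then contributes $\tO(\gamma^{-2})$. So does the factor $G_w$, because
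\[
\Big|G_wG_w'\log\frac{G_w'}{G_w}-\frac12(G_w'^2-G_w^2)\Big|\le\frac12(G_w'-G_w)^2
\]
and $\sum(G_w'^2-G_w^2)=0$. In the contribution of $h$, we replace $G_wG_w'$ by $p$. The error is $\tO(\gamma^{-2})$, by summation by parts and Eq.~\eqref{star}. Step 1 now gives $\tilde D_b=D_b+\tO(\gamma^{-2})$, and Eq.~\eqref{slope} follows.

\emph{Step 3.} Let $\mathcal L:=\sum_\nu p(\nu)\hat h(\bx_0,\nu)$, so that $\mathcal L=h(w)+\tO(1)$. Along the geodesic, $\dot\eta_b=-\dot\alpha_b-\eta_b\dot\alpha_b/\alpha_b$ with $\dot\alpha_b/\alpha_b=\tO(1)$. Hence $\dot p-\sum_b2\alpha_b\dot\alpha_b\varpi_b$ has sum zero and $\ell^1$-norm $\tO(1)$. By Eq.~\eqref{star},
\[
\dot{\mathcal L}=\sum_b2\dot\alpha_b\,\alpha_bD_b+\tO(1).
\]
Since $|\dot\alpha|=\gamma$, the claim follows from Eq.~\eqref{slope} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{below}
Every sequence $\gamma\to\infty$ has a subsequence along which, for some $w_0\in\cZ$ and uniformly in $w\in\cM$,
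\[
h(w)\ge-2\gamma\,\rho(w,[w_0])-o(\gamma).
\]
\end{theorem}
\begin{proof}
By Eq.~\eqref{conc}, at least half of the mass of $\Psi^2$ lies on configurations with $\diam z\le6$ and $\cV(\sqrt\nu)\le C$. There are at most $\gamma^C$ of them modulo translations, so one of them, located in a fixed box, has $h(z)\ge-C\log\gamma$. By Eq.~\eqref{V}, it lies in the window of an admissible $w$.

Apply Lemma \ref{geo} with $\epsilon=C/\gamma$, but scale the small coordinates down to zero continuously while normalizing. This multiplies $\Delta$ by at most a bounded factor. We obtain an admissible curve of length $O(\gamma^{-1/2})$ that ends at a point $w_\gamma\in\cM$. By Eq.~\eqref{chain}, $h(w_\gamma)=o(\gamma)$.

By Lemma \ref{sharp}, the functions $-h/(2\gamma)$ on the connected set $\cM$ are asymptotically equicontinuous. Up to $o(1)$, they are also invariant under the automorphisms of $\Z^d$. Along a subsequence they converge uniformly to an invariant function $I$, and $w_\gamma\to w_0$ with $I(w_0)=0$.

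Every point close to a given $\bar w\in\cM$ shares a cell with it. So Lemma \ref{sharp} gives
\[
\limsup_{w\to\bar w}\frac{|I(w)-I(\bar w)|}{|w-\bar w|}\le\sqrt{W(\bar w)-W_0}.
\]
Integration along curves yields $I\le\rho(\cdot,[w_0])$. On the other hand, Theorem \ref{agmon} implies $I\ge\rho(\cdot,\cZ)$. Thus $\rho(w_0,\cZ)=0$, which means that $w_0\in\cZ$.
\end{proof}

\section{Asymptotics of the Effective Mass}\label{S6}

We now insert the bounds on $\Psi$ into Eq.~\eqref{gsr}. Together with Lemma \ref{pos} below, this proves Theorem \ref{T2}.

\subsection{Lower Bound}

We construct a position variable that changes only where $\Psi$ is small. Let $\kappa'<\kappa_-$ and $\mathcal C:=\{w\in\cM:\rho(w,\cZ)\le\kappa'\}$, which is empty if $\kappa'<0$. By the definition of $\kappa_-$, no connected component of the open set $\{\rho(\cdot,\cZ)<\kappa_-\}$ contains two different translates of a point. Since $\mathcal C$ is compact modulo translations, these components divide it into compact pieces at a positive distance from each other. The pieces form finitely many orbits, on which $\Z^d$ acts freely. Assign to each piece a site, in a way that commutes with translations.

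Take $\epsilon$ and $\delta$ as in Theorem \ref{agmon}, with $3\delta$ smaller than the distance between the images of different pieces under $\xi$. Call $z$ \emph{good} if $\diam z\le\gamma^4$ and $\zeta$ is within distance $\delta$ of the image of a piece. Let $X(z)$ be the site assigned to this piece if $z$ is good, and $X(z):=\frac1n\sum_jx_j$ otherwise. Then $X(z+y)=X(z)+y$. Moreover, $X$ is constant along edges between good configurations, and it changes by $O(\gamma^4)$ along any edge.

If $z$ is not good, then $F(z)\ge2\gamma(\kappa'-C_1\epsilon)$ by Eq.~\eqref{fprop} and the definition of $F$. We use the trial state $e^{iP\cdot X}\Psi$ in Eq.~\eqref{gsr}, together with $\sum_{z'}J(z,z')\Psi(z')\le(\cN+U-E)\Psi(z)$. Theorem \ref{agmon} gives
\[
E(P)-E\le C\gamma^8|P|^2\sum_{z\text{ not good}}(\cN+\gamma^2)\Psi(z)^2\le C\gamma^{10}e^{-4\gamma(\kappa'-C_1\epsilon)}|P|^2 .
\]
Letting $\epsilon\to0$ and $\kappa'\to\kappa_-$ proves the last claim of Theorem \ref{T2} and the first inequality in Eq.~\eqref{main}.

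\subsection{Upper Bound}

It suffices to argue along a subsequence as in Theorem \ref{below}. Given $\epsilon>0$, choose a curve from some $w\in\cM$ to its translate by $y\ne0$, along which $\rho(\cdot,[w_0])\le\kappa_++\epsilon$. Subdivide it into steps of length $c/\gamma$. Consecutive configurations $z(\cdot)$ can be joined inside one window by $O(\gamma)$ edges. This gives a path $z_0,\dots,z_L=z_0+y$ with $L\le C\gamma^2$. By Theorem \ref{below} and Lemma \ref{rough}(a), $\Psi\ge e^{-2\gamma(\kappa_++2\epsilon)}$ on the path.

Let $f_P\Psi$ be the normalized ground state of $H(P)$ for small $P$. Then $f_P(z_L)=e^{iP\cdot y}f_P(z_0)$, and $|f_P(z_0)|\to1$ as $P\to0$. Along one edge of the path, $f_P$ changes by at least $|f_P(z_L)-f_P(z_0)|/L$. Keeping only this edge in Eq.~\eqref{gsr}, we find
\[
E(P)-E\ge\frac{t}{L^2}\,e^{-4\gamma(\kappa_++2\epsilon)}\,|e^{iP\cdot y}-1|^2|f_P(z_0)|^2 .
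\]
The Hessian of $E(P)$ at $0$ is isotropic by cubic symmetry. Letting $P\to0$ parallel to $y$ thus gives $m\le C\gamma^4e^{4\gamma(\kappa_++2\epsilon)}$, which proves the last inequality in Eq.~\eqref{main}.

\appendix
\section{Minimizers of the Effective Potential}\label{App}

\begin{lem}\label{pos}
We have $\kappa_+<\infty$. If $d=1$, $nt=\frac12$ and $U=0$, then $\kappa_\pm=0$. In all other cases $\kappa_->0$.
\end{lem}
\begin{proof}
Finiteness holds because $\cM$ is connected by Lipschitz curves and $W$ is bounded. For positivity it suffices to split $\cZ$ into bounded compact sets at a uniformly positive distance from each other. Indeed, $\{\rho(\cdot,\cZ)\le r\}$ shrinks to $\cZ$ as $r\to0$, so its components are then bounded for small $r$. A component that contains two different translates of a point is unbounded.

\emph{The case $d=1$.} A cell is an arc on which the two outer sites carry the values $\cos\phi$ and $\sin\phi$, $0\le\phi\le\frac\pi2$. With $s:=\cos\phi+\sin\phi$, Eq.~\eqref{W} reads
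\begin{align}\label{oneD}
W=\Big(\frac12-nt\Big)s-\frac U8(s^2-1)^2+\frac U2-\frac32 .
\end{align}
This is constant in the exceptional case, and then $\rho=0$. Otherwise it has finitely many minimizers in each cell.

\emph{Plaquettes in $d\ge2$.} With $s:=\sum_xu_x$ and $s':=\sum_yv_y$, both in $[1,\sqrt2]$, we have
\[
W=\frac{nt}2(s-s')^2+\varphi(s)+\varphi(s')+\text{const},\qquad\varphi(s):=(d-1)s-\frac{nt}2s^2-\frac U8(s^2-1)^2 .
\]
Since $\varphi$ is strictly concave, a minimizer in a plaquette is a dimer or the symmetric plaquette. If dimers are minimizers, then $\varphi(1)\le\varphi(\sqrt2)$, and therefore
\begin{align}\label{tsmall}
nt\le2(\sqrt2-1)(d-1)<d-1 .
\end{align}

\emph{Stars in $d\ge2$.} Let $w\in\cZ$ lie in a star, but in no plaquette. Then the center is the only common neighbor of the occupied outer sites. If some outer site were empty, giving it the amplitude $r$ would change $W$ by $-ntr+O(r^2)$, which is impossible. So all outer sites are occupied. Thus the only points of $\cZ$ that belong to several cells are dimers. It remains to show that dimers, if they are minimizers, are isolated in $\cZ$.

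Near a dimer, write the values on the outer sites of a star as $(\sqrt{1-r^2},r\omega)$, with a unit vector $\omega\ge0$ in $\mathbb R^{2d-1}$. For the neighbors $x$ of the first outer site, $\sqrt{1-q_x}$ is exactly linear in $r$. Every other outer site has at least $2d-2$ neighbors that are not adjacent to the first one. Hence, uniformly in $\omega$,
\begin{align}\label{dimer}
W=W(\text{dimer})+c_1(\omega)r+c_2(\omega)r^2+O(r^4),\qquad c_2(\omega)\le\frac{nt}2-\frac{d-1}2-\frac U2,
\end{align}
where $c_1$ is continuous and $c_1\ge\frac12-nt\sqrt{2d}$. If dimers are minimizers, then $c_2<0$ by Eq.~\eqref{tsmall}. This forces $c_1(\omega)>0$ for every $\omega$, so they are isolated in $\cZ$ by compactness.
\end{proof}

We finally verify the examples. In Example (I), $\cM$ is a line made of quarter circles. By Eq.~\eqref{oneD}, the minimizers are the endpoints of the arcs for $t<\frac12$ and their midpoints for $t>\frac12$. In both cases $\kappa(\cZ)=\int_0^{\pi/4}\sqrt{W-W_0}\,\mathrm d\phi$, which gives the stated formula.

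In Example (II), first let $t=U=0$. On a star, $W$ is then strictly concave in the squared amplitudes of the outer sites, and $\varphi$ is increasing. So the dimers are the only minimizers. By Eq.~\eqref{dimer} and compactness, this persists for small $t$ and $U$.

For $U=0$ and $t\to\infty$, the function $W/(nt)$ tends to $-\sum_b\xi_b$. On a star, this limit has the unique and non-degenerate minimum $-\sqrt{2d}$ at the symmetric point, near which the convergence holds in $C^2$. So for large $t$ the minimizer on the star is unique, and hence symmetric. On plaquettes $\sum_b\xi_b\le2$, which settles $d\ge3$. For $d=2$, the symmetric star has $W=-2nt+\sqrt3+\sqrt2-\frac{11}2$, which is less than the value $-2nt+2\sqrt2-5$ of the symmetric plaquette.

In Example (III), $\sum_xw_x^4\ge1+\frac1{2d}$ on stars, including the dimers, while this sum equals $1$ for the symmetric plaquette. For large $U$, the symmetric plaquettes are therefore the only minimizers.

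\end{document}
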